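# A short proof of the isoperimetric Harnack inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bakry, Gentil and Ledoux proved that under the curvature condition $CD(K,\infty)$ the heat semigroup satisfies $P_t\mathbf 1_A(x)\le P_t\mathbf 1_{A_r}(y)$, where $A_r$ is the neighbourhood of $A$ of radius $r=e^{-Kt}d(x,y)$. We prove this by differentiating one explicit function of one real variable. The proof uses no isoperimetric inequality, coupling, Hopf–Lax semigroup or transport duality. Curvature enters only through the classical gradient bound, and we include a short proof of that bound from Bochner's formula.

## 1. The theorem and its known proofs

Let $M$ be a complete connected Riemannian manifold with distance $d$, and let $V$ be a smooth function on $M$. Put
$$L=\Delta-\nabla V\cdot\nabla,\qquad d\mu=e^{-V}d\mathrm{vol},$$
and let $P_t=e^{tL}$ be the heat semigroup. The measure $\mu$ may be infinite. For $K\in\mathbb R$, the condition $CD(K,\infty)$ means
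$$\mathrm{Ric}+\mathrm{Hess}\,V\ge K .$$
For $A\subset M$ and $r>0$, write $A_r=\{z: d(z,A)<r\}$ for the open neighbourhood.

**Theorem 1** (Bakry–Gentil–Ledoux [BGL, Theorem 3.2]). *Assume $CD(K,\infty)$. For every measurable $A\subset M$, every $t>0$ and all $x\ne y$ in $M$,*
$$P_t\mathbf 1_A(x)\le P_t\mathbf 1_{A_r}(y),\qquad r=e^{-Kt}d(x,y). \tag{1}$$

The statement in [BGL] also lists $t=0$. In that case the neighbourhood must be taken closed, as $A=\{x\}$ shows, and the inequality is then trivial.

The form of the curvature condition used in [BGL] is Bakry's gradient bound [B], [BGL2]:
$$|\nabla P_tf|\le e^{-Kt}P_t|\nabla f|. \tag{2}$$

### Known proofs

I know of three routes to (1).

1. **Gaussian isoperimetry** [BGL]. A reverse isoperimetric inequality is derived from (2) by interpolation along the semigroup. It shows that $\Phi^{-1}(P_t\mathbf 1_A)$ is Lipschitz, where $\Phi$ is the Gaussian distribution function. This is combined with the Bakry–Ledoux isoperimetric comparison theorem for heat kernel measures [BL], converted from its functional form into a statement on neighbourhoods [BH]. The function $\Phi$ cancels at the end.

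2. **Coupling.** The coupling method of Kendall [Ke] and Cranston [C], used with parallel displacement, gives two diffusions started at $x$ and $y$ that are within distance $r$ at time $t$; see [RS], [W2]. This requires constructing the coupled process, a second variation estimate, and a treatment of the cut locus.

3. **Kuwada's duality** ([K1, Theorem 2.2], extended in [K2], [S]). From (2) one obtains contraction in the Wasserstein distance $W_p$ for finite $p$. This step uses Kantorovich duality, the Hamilton–Jacobi equation for the Hopf–Lax semigroup with cost $d^p/p$, and almost everywhere differentiation along a geodesic. Letting $p\to\infty$ and extracting a limit of optimal plans gives a coupling of the two heat kernel measures supported in $\{d\le r\}$.

Routes 2 and 3 give (1) for the closed neighbourhood. The open one needs a further remark.

### What is new

The contribution is the proof in Section 2. We move the base point from $x$ to $y$ while a cutoff of $d(\cdot,A)$ travels outwards at speed $r$. The resulting heat average is nondecreasing, and this is the theorem.

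Varying the base point and the function together is an idea of Wang [W1] and Kuwada [K1]; see also [BGL, Section 5(i)]. Kuwada's argument is the closest to ours. A Hopf–Lax formula for $p=\infty$ was studied, for another purpose, by Ambrosio and Di Marino [AD].

The simplification is that no Hamilton–Jacobi equation has to be solved. We need only the inequality $r|\nabla f_s|\le\partial_sf_s$. The travelling cutoff satisfies it by the chain rule, and it is smooth in $s$. This removes the Hopf–Lax theory, the nonsmooth differentiation, the duality and the limit $p\to\infty$ from route 3. I know of no earlier appearance of this proof.

Routes 1 and 3 take (2) as given. We prove it in Section 3, so that the argument is complete from the curvature hypothesis onwards. Sections 4 and 5 give consequences and an extension, and are not needed for Theorem 1.

### Standard facts

Besides Bochner's formula, we use two facts that hold on every connected weighted manifold, with no curvature assumption [G, Chapters 4, 7 and 8].

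* **(H1)** For $t>0$, $P_tf(z)=\int p_t(z,\cdot)f\,d\mu$, where the heat kernel $p_t(z,z')$ is smooth and strictly positive, and $P_t1\le 1$. For bounded measurable $f$, the function $P_tf$ is a smooth solution of $\partial_tu=Lu$ on $(0,\infty)\times M$.
* **(H2)** The semigroup $(P_t)_{t\ge0}$ is strongly continuous on $L^2(\mu)$ and on the Sobolev space $W_0^{1,2}(\mu)$, by the spectral theorem. The latter space contains all compactly supported Lipschitz functions.

## 2. Proof of Theorem 1

By inner regularity of the finite measure $p_t(x,\cdot)\,d\mu$, we may assume that $A$ is compact and nonempty. Let $\gamma:[0,1]\to M$ be a minimizing geodesic from $x$ to $y$, so that $e^{-Kt}|\dot\gamma_s|=r$.

Fix $0<\varepsilon<1$ and a smooth nondecreasing function $\chi$ on $\mathbb R$ with $\chi=0$ on $(-\infty,-\varepsilon]$ and $\chi=1$ on $[0,\infty)$. For $0\le s\le1$, set
$$f_s(z)=\chi\Big(s-\frac{d(z,A)}{r}\Big),\qquad F(s)=P_tf_s(\gamma_s).$$
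The functions $f_s$ are Lipschitz and vanish outside a fixed compact set. They satisfy $\mathbf 1_A\le f_0$ and $f_{1-\varepsilon}\le\mathbf 1_{A_r}$. Since $d(\cdot,A)$ is 1-Lipschitz and $\chi'\ge0$, the chain rule gives
$$r\,|\nabla f_s|\le\partial_sf_s\qquad\text{almost everywhere.} \tag{3}$$

We may differentiate $F(s)=\int p_t(\gamma_s,\cdot)f_s\,d\mu$ under the integral sign, because the integrand and its $s$-derivative are jointly continuous with compact support. By (2) and (3),
$$F'(s)=P_t(\partial_sf_s)(\gamma_s)+\nabla P_tf_s(\gamma_s)\cdot\dot\gamma_s\ \ge\ P_t\big(\partial_sf_s-r|\nabla f_s|\big)(\gamma_s)\ \ge\ 0 .$$
Hence
$$P_t\mathbf 1_A(x)\le F(0)\le F(1-\varepsilon)\le P_t\mathbf 1_{A_r}(\gamma_{1-\varepsilon}).$$
The function $P_t\mathbf 1_{A_r}$ is continuous, so letting $\varepsilon\to0$ gives (1). ∎

## 3. The gradient bound

We used (2) only for compactly supported Lipschitz functions. The result is classical, as are the ingredients of the proof below: Bochner's formula, Kato's inequality and a Gaffney-type cutoff.

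**Lemma 2.** *Assume $CD(K,\infty)$. Then (2) holds at every point, for every $t>0$ and every Lipschitz function $f$ with compact support.*

*Proof.* If $f$ is constant, then $P_tf=f$ and there is nothing to prove. Otherwise put
$$u=P_tf,\qquad q=|\nabla u|,\qquad w=e^{Kt}q-P_t|\nabla f| .$$
We must show that $w\le0$. By (H1), $P_t|\nabla f|>0$ for $t>0$. So in $(0,\infty)\times M$, the closed set $\{w\ge0\}$ lies inside the open set $\{q>0\}$, on which $q$ and $w$ are smooth.

On $\{q>0\}$, Bochner's formula reads
$$q\,(L-\partial_t)q+|\nabla q|^2=\tfrac12(L-\partial_t)q^2=|\mathrm{Hess}\,u|^2+(\mathrm{Ric}+\mathrm{Hess}\,V)(\nabla u,\nabla u).$$
Since $\nabla q=\mathrm{Hess}\,u\,(\nabla u/q)$, we have $|\nabla q|\le|\mathrm{Hess}\,u|$. Therefore $(L-\partial_t)q\ge Kq$, and so $\partial_tw\le Lw$ on $\{q>0\}$.

Fix $o\in M$ and $R>0$, and let $\eta=(1-d(o,\cdot)/R)_+$. This function has compact support by completeness. For each $t>0$, the function $\eta^2w_+$ is Lipschitz with compact support inside $\{q>0\}$, so we may integrate by parts:
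$$\begin{aligned}
\frac{d}{dt}\int\eta^2w_+^2\,d\mu&\le2\int\eta^2w_+\,Lw\,d\mu\\
&=2\int\Big(w_+^2|\nabla\eta|^2-|\nabla(\eta w_+)|^2\Big)d\mu\ \le\ \frac{2}{R^2}\,\|w(t)\|_2^2 .
\end{aligned}$$
By (H2), the map $t\mapsto w(t)$ is continuous from $[0,\infty)$ to $L^2(\mu)$, and $w(0)=0$. Thus
$$\int\eta^2w_+(t)^2\,d\mu\le\frac2{R^2}\int_0^t\|w(\tau)\|_2^2\,d\tau ,$$
and the last integral is finite. Letting $R\to\infty$ gives $w_+(t)=0$ almost everywhere, hence everywhere by continuity. ∎

This completes the proof of Theorem 1 from the curvature hypothesis.

## 4. Commutation and Wasserstein contraction

For completeness, we recover the two consequences drawn in [BGL, Theorem 4.1 and Corollary 4.2], by the same integration over level sets. We have not assumed that $P_t$ conserves mass; this classical fact also follows from Theorem 1.

Let $Q_sf(z)=\inf_{z'}\big[f(z')+d(z,z')^2/2s\big]$. For a probability measure $\nu$, define $\nu P_t$ by $\int f\,d(\nu P_t)=\int P_tf\,d\nu$.

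**Corollary 3.** *Assume $CD(K,\infty)$ and let $t>0$. Then:*

* (a) *$P_t1=1$.*
* (b) *$P_t(Q_sf)\le Q_{e^{2Kt}s}(P_tf)$ for every $s>0$ and every bounded continuous $f$.*
* (c) *$W_p(\nu P_t,\nu'P_t)\le e^{-Kt}W_p(\nu,\nu')$ for $1\le p<\infty$ and all probability measures $\nu,\nu'$.*

*Proof.* (a) Taking $A=M$ in (1) shows that $P_t1$ is constant in space. It solves the heat equation, so it equals a constant $c>0$ independent of $t>0$. The semigroup law gives $c=c^2$, so $c=1$.

Next fix $x,y\in M$ and put $r=e^{-Kt}d(x,y)$. We claim that for bounded Borel functions $\varphi,\psi$,
$$\varphi(z)\le\psi(z')\ \text{ whenever } d(z,z')\le r\quad\Longrightarrow\quad P_t\varphi(x)\le P_t\psi(y). \tag{4}$$
This is clear if $x=y$. If $x\neq y$, by (a) we may add a constant and assume $\varphi,\psi\ge0$. For each $a\geq 0$ we have $\{\varphi>a\}_r\subset\{\psi>a\}$. Applying (1) and integrating over $a$ proves (4).

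(b) Apply (4) to $\varphi=Q_sf$ and $\psi=f+r^2/2s$. This gives
$$P_t(Q_sf)(x)\le P_tf(y)+\frac{d(x,y)^2}{2e^{2Kt}s}.$$
Take the infimum over $y$.

(c) Kantorovich duality [V, Theorem 5.10] states that $W_p^p(\alpha,\beta)$ is the supremum of $\int\varphi\,d\alpha-\int\psi\,d\beta$ over bounded continuous pairs with $\varphi(z)-\psi(z')\le d(z,z')^p$. For such a pair, (4) applied to $\varphi$ and $\psi+r^p$ gives
$$P_t\varphi(x)-P_t\psi(y)\le e^{-pKt}d(x,y)^p .$$
Integrate against any coupling of $\nu$ and $\nu'$. Then take the supremum over pairs and the infimum over couplings. ∎

The factor $e^{-2Kt}$ displayed in Corollary 4.2 of the arXiv version of [BGL] is the factor for $W_2^2$, as the proof there shows. This agrees with (c).

## 5. The same proof on length spaces

It is remarked in [BGL] that most results there extend beyond weighted manifolds. Our argument uses (2) at a single time, and needs neither symmetry nor the semigroup law. It therefore extends to any Markov kernel with such a gradient bound. On Polish geodesic spaces, the conclusion below also follows from Kuwada's duality [K1], [K2].

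In this section, $|\nabla f|(z)=\limsup_{z'\to z}|f(z')-f(z)|/d(z,z')$.

**Proposition 4.** *Let $P$ be a Borel Markov kernel on a length space $(X,d)$, and let $C>0$. Suppose that $|\nabla Pf|\le C\,P|\nabla f|$ everywhere, for every bounded Lipschitz $f$. Then for every nonempty Borel set $A$ and all $x,y\in X$,*
$$P\mathbf 1_A(x)\le P\mathbf 1_{\{d(\cdot,A)\le C\,d(x,y)\}}(y).$$

*Proof.* The hypothesis implies that $Pf$ is continuous for bounded Lipschitz $f$. Take $r>C\,d(x,y)$ and an $(r/C)$-Lipschitz curve $\gamma:[0,1]\to X$ from $x$ to $y$. Define $f_s$ as in Section 2, and put $F(s)=Pf_s(\gamma_s)$.

Both $f_s$ and $\partial_sf_s$ are bounded and Lipschitz, and (3) now holds everywhere. Moreover $f_{s+h}=f_s+h\,\partial_sf_s+O(h^2)$ uniformly on $X$. Hence
$$F(s+h)-F(s)=h\,P(\partial_sf_s)(\gamma_{s+h})+Pf_s(\gamma_{s+h})-Pf_s(\gamma_s)+O(h^2).$$
So $F$ is continuous, and
$$\liminf_{h\downarrow0}\frac{F(s+h)-F(s)}h\ \ge\ P\big(\partial_sf_s-r|\nabla f_s|\big)(\gamma_s)\ \ge\ 0 .$$
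A continuous function with nonnegative lower right derivative is nondecreasing. Therefore
$$P\mathbf 1_A(x)\le F(0)\le F(1)\le P\mathbf 1_{A_{(1+\varepsilon)r}}(y).$$
Let $\varepsilon\downarrow0$ and $r\downarrow C\,d(x,y)$. ∎
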